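\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}^{\infty}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\les}{\lesssim}

\title{Optimal $\L^p$-ranges for heat semigroups of elliptic systems}
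\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal range of $\L^p$-boundedness, in terms of ellipticity, for heat semigroups of uniformly strongly elliptic systems on $\R^d$ when $3\le d\le 6$. The extremal systems are of De Giorgi's type. For $d\geq 7$ the same formula is optimal up to an explicit ellipticity threshold, beyond which we find the critical exponent up to a factor $1+4/d$. The proof rests on a sharp bound for the angle between gradients and divergence-free fields in $\L^2$-spaces weighted by powers of Riesz potentials.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq 3$ and let $L=-\Div(A\nabla\,\cdot)$ be a uniformly strongly elliptic system of $N\geq1$ equations on $\R^d$ with bounded, measurable, complex coefficients. We study the upper endpoint $p_+(L)$ of the interval
\[
\cJ(L)\coloneqq\Big\{p\in(1,\infty):\sup_{t>0}\|\e^{-tL}\|_{\L^p\to\L^p}<\infty\Big\}.
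\]
This number governs much of the $\L^p$-theory of $L$, see \cite{Auscher,AE}. It always exceeds $2^*\coloneqq 2d/(d-2)$, and nothing more can be said without quantifying ellipticity \cite{HMM}. As in \cite{BE,Koshelev}, we do so through
\[
\d(A)\coloneqq\min_{t\geq0}\|\1-tA\|_\infty\in[0,1),
\]
and we ask for the best lower bound
\[
\fp(d,k)\coloneqq\inf\{p_+(L): N\geq 1,\ \d(A)\leq k\}.
\]
Throughout, $\kappa\coloneqq\sqrt{1-k^2}$ and
\[
\delta(d)\coloneqq\Big(1+\frac{(d-2)^2}{d-1}\Big)^{-\frac12},\qquad
\delta_\ell(d)\coloneqq\frac{2\sqrt{\ell(\ell+d-2)}}{d-2}\quad(\ell=1,2,\dots).
\]

Building on Koshelev's work \cite{Koshelev}, B\"ohnlein and Egert \cite{BE} showed that $\fp(d,k)$ is infinite for $k<\delta(d)$ and finite for $k>\delta(d)$. In the second case they obtained by Stein interpolation that
\begin{equation}\label{eq:BE}
\fp(d,k)\geq\frac{2^*}{1-\ln(k)/\ln(\delta(d))}.
\end{equation}
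Another bound comes from $p$-ellipticity \cite{CM,CD,DP}. For $N=1$, the results of Egert \cite{Egert} and of ter Elst, Haller-Dintelmann, Rehberg and Tolksdorf \cite{EHRT} imply that $\d(A)\leq k$ gives
\begin{equation}\label{eq:pell}
p_+(L)\geq\frac{2^*}{1-\kappa},
\end{equation}
and the underlying computation has been extended to systems in \cite{DLP}. Our main result identifies the true value.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $\delta(d)<k<1$.
\begin{enumerate}[(i)]
\item If $k\leq\delta_1(d)$, which is automatic for $d\leq6$, then
\[
\frac1{\fp(d,k)}=\frac1{2^*}+\varsigma-\sqrt{\frac14+\varsigma^2},\qquad\text{where}\quad\varsigma\coloneqq\frac{\sqrt{d-1}}{d}\cdot\frac k\kappa.
\]
The infimum is attained by a real symmetric system of $N=d$ equations.
\item If $k\geq\delta_1(d)$, then
\[
\frac{2^*}{1-\kappa}\leq\fp(d,k)\leq\Big(1+\frac4d\Big)\frac{2^*}{1-\kappa}.
\]
The first inequality is an equality whenever $k=\delta_\ell(d)$ for some $\ell$.
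\end{enumerate}
\end{theorem}

The lower bounds are strictly better than \eqref{eq:BE} for every $k$, see Remark~\ref{rem:BE}. The one in (i) is new also for $N=1$, although we do not claim optimality within that class. The one in (ii) is \eqref{eq:pell}, and the news there is its sharpness. For $d\geq7$ and $k>\delta_1(d)$ different from all $\delta_\ell(d)$, the exact value of $\fp(d,k)$ remains open. Remark~\ref{rem:points} shows that the obvious candidate is wrong.

One can also bound $p_+(L)$ through higher integrability of gradients and Sobolev's embedding. Sharp gradient exponents in all dimensions have been announced in \cite{Beurling}, as a consequence of the proof of Iwaniec's conjecture given there. This route cannot reach (i). In Meyers' planar example \cite{Meyers}, extended by dummy variables, the gradient is $q$-integrable only for $q<2/(1-\frac{1-k}{\kappa})$. So the best possible outcome is the formula in (i) with $\sqrt{d-1}/d$ replaced by the larger number $1/2$. Figure~\ref{fig:values} compares the bounds.

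\begin{figure}[ht]
\begin{center}
\begin{tabular}{l|c|c|c|c}
$k$ & \eqref{eq:BE} & \eqref{eq:pell} & limit of the gradient route & $\fp(3,k)$\\
\hline
$0.85$ & $30.25$ & $12.68$ & $41.16$ & $58.66$\\
$0.90$ & $12.49$ & $10.64$ & $19.25$ & $21.86$\\
$0.95$ & $8.03$ & $8.72$ & $11.55$ & $12.19$\\
$0.99$ & $6.31$ & $6.99$ & $7.62$ & $7.75$
\end{tabular}
\end{center}
\caption{Rounded lower bounds for $p_+(L)$ in dimension $d=3$, where $\delta(3)\approx0.8165$.}
\label{fig:values}
\end{figure}

We derive the lower bounds from an estimate for the elliptic equation. Let $\dot\W^{1,2}$ be the space of all $u\in\L^{2^*}$ with $\nabla u\in\L^2$.

\begin{theorem}\label{thm:elliptic}
Let $\d(A)\leq k$, let $p>2^*$ be smaller than the lower bound for $\fp(d,k)$ in Theorem~\ref{thm:main}, and put $1/q=1/p+1/d$. If $F\in(\L^2\cap\L^q)^{dN}$ and $u\in(\dot\W^{1,2})^N$ solves $\Div(A\nabla u)=\Div F$, then $\|u\|_p\les\|F\|_q$.
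\end{theorem}

Let us describe the proof. Estimates with power weights $|x-y|^{-\alpha}$, obtained through spherical harmonics, are classical \cite{GN,Koshelev} and lead to regularity in Morrey-type spaces, see also \cite{Kalita}. They limit the strength of each singularity of a solution. An $\L^p$-bound must in addition limit the number of singularities, and averaging over $y$ does not achieve this. We therefore use a concave power $h^\gamma$ of such an average $h$, with $\gamma$ dictated by the Hardy--Littlewood--Sobolev inequality. The point is that these weights are as good as a single power. In Section~\ref{sec:one} we prove a power-weight inequality that contains a Lagrange multiplier independent of the center. In Section~\ref{sec:avg} we average over all centers, and the multiplier term cancels. Section~\ref{sec:semigroup} contains the passage to $\L^p$, and Section~\ref{sec:opt} the examples, which go back to De Giorgi \cite{DG}.

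\textbf{Implicit constants.} The constant in $X\les Y$ may depend on dimensions, exponents and ellipticity, but not on $t$ or on the functions being estimated.

\section{Ellipticity and exponents}\label{sec:prelim}

We assume that $A\in\L^\infty(\R^d;\mathcal L((\C^N)^d))$ satisfies $\re(A(x)\zeta\cdot\overline\zeta)\geq\lambda|\zeta|^2$ for some $\lambda>0$, all $\zeta$ and almost every $x$. Then $L$ is the m-accretive operator in $(\L^2)^N$ given by the form $\int A\nabla u\cdot\overline{\nabla v}\,\d x$ on $(\W^{1,2})^N$. Its semigroup is holomorphic, and $\e^{-tL}$, $\sqrt t\,\nabla\e^{-tL}$ and $tL\e^{-tL}$ are uniformly bounded in $\L^2$. Call $r\in[2,\infty)$ \textbf{admissible} if
\[
\|\e^{-tL}f\|_r\les t^{\frac d{2r}-\frac d4}\|f\|_2\qquad(t>0,\ f\in(\L^2)^N).
\]
We need the dual form of \cite[Prop.~3.2]{Auscher}, which holds equally for systems.

\begin{lemma}\label{lem:Auscher}
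Let $r>2$. If $r\in\cJ(L)$, then $r$ is admissible. If $r$ is admissible, then $(2,r)\subseteq\cJ(L)$.
\end{lemma}

It is convenient to parametrize ellipticity by a rate of blow-up $\beta$. Put $m\coloneqq(d-2)/2$. For $\beta\in[0,m]$ and $\nu>0$ let
\[
\beta'\coloneqq d-2-\beta,\qquad\alpha\coloneqq\beta'-\beta,\qquad
K_\nu(\beta)\coloneqq\frac{\nu+\beta\beta'}{\sqrt{(\nu+\beta^2)(\nu+\beta'^2)}}.
\]
Then
\begin{equation}\label{eq:cos}
1-K_\nu(\beta)^2=\frac{\nu\alpha^2}{(\nu+\beta^2)(\nu+\beta'^2)}.
\end{equation}
Thus $K_\nu(\beta)=k$ means $\nu+\beta\beta'=\frac k\kappa\sqrt\nu\,\alpha$. As $\beta\beta'$ increases and $\alpha$ decreases with $\beta$, the function $K_\nu$ is strictly increasing. Solving the quadratic equation shows that for $k<1$
\begin{equation}\label{eq:beta}
K_\nu(\beta)=k\quad\Longleftrightarrow\quad\beta=m+\frac k\kappa\sqrt\nu-\sqrt{m^2+\frac{\nu}{\kappa^2}}.
\end{equation}
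We set
\[
\mu\coloneqq\max\{d-1,\beta\beta'\},\qquad K(\beta)\coloneqq K_\mu(\beta).
\]
If $\beta\beta'\geq d-1$, then $K(\beta)=\sqrt{\beta\beta'}/m$, which equals $\delta_1(d)$ when $\beta\beta'=d-1$. So $K$ is an increasing bijection from $[0,m]$ onto $[\delta(d),1]$. We write $\beta(k)$ for its inverse. For $k\leq\delta_1(d)$ it is given by \eqref{eq:beta} with $\nu=d-1$, and for $k\geq\delta_1(d)$ it equals $m(1-\kappa)$. In both cases, \emph{the lower bound in Theorem~\ref{thm:main} is $d/\beta(k)$.}

\begin{remark}\label{rem:BE}
The function $-\ln K$ is strictly convex. Indeed, where $\beta\beta'\leq d-1=\mu$, its second derivative is
\[
\frac{\mu-\beta^2}{(\mu+\beta^2)^2}+\frac{\mu-\beta'^2}{(\mu+\beta'^2)^2}+\frac2{\mu+\beta\beta'}+\frac{\alpha^2}{(\mu+\beta\beta')^2}\geq-\frac1{8\mu}-\frac1{8\mu}+\frac1\mu.
\]
Elsewhere it equals $\ln m-\frac12\ln(\beta\beta')$, and the slopes match at the junction. Comparison with the chord gives $\beta(k)/m<1-\ln(k)/\ln(\delta(d))$ for $\delta(d)<k<1$. Hence $d/\beta(k)$ is strictly larger than the bound in \eqref{eq:BE}.
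\end{remark}

For $\beta\in(0,m)$ we shall use the positive parameters
\begin{gather*}
b\coloneqq\frac{2\beta}{\alpha+2},\qquad s\coloneqq\frac{\alpha\beta}{\alpha+2},\qquad a\coloneqq\frac{d\alpha}{\alpha+2},\qquad\gamma\coloneqq\frac{\alpha+2}d,\\
b'\coloneqq d-2-b,\qquad S\coloneqq\mu+\beta'^2,\qquad c\coloneqq\frac\mu{\mu+bb'}.
\end{gather*}
They satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
\beta=b+s,\qquad a=d-2-2b=\alpha+2s,\qquad b'=a+b=\beta'+s,\\
\gamma=1-\frac{2\beta}d=1-\frac{2s}a=\frac2{d-a}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:parameters}
If $\beta\beta'\leq d-1$, so that $\mu=d-1$, then
\[
2s\mu\leq bS,\qquad s\leq\frac{\beta'}4,\qquad a\leq\frac{5\beta'}4,\qquad\frac12\leq c\leq\frac\mu{\mu+b^2}.
\]
\end{lemma}

\begin{proof}
From $\mu=\beta+\beta'+1$ we get $S-\alpha\mu=(1+\beta)^2$. Since $2s=\alpha b$, the first claim follows. Next, $\beta\leq2$. This is clear for $d\leq6$, and for $d\geq7$ the inequality $\beta>2$ would give $\beta\beta'>2(d-4)\geq d-1$. Therefore
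\[
\frac s{\beta'}=\frac\alpha{\alpha+2}\cdot\frac\beta{\alpha+\beta}\leq\frac{2\alpha}{(\alpha+2)^2}\leq\frac14,
\]
and $a\leq\beta'+s\leq5\beta'/4$. The bounds for $c$ follow from $b^2\leq bb'\leq\beta\beta'\leq\mu$.
\end{proof}

\section{An inequality of Koshelev type}\label{sec:one}

In this section all given functions are real-valued, and $\xi(x)\coloneqq x/|x|^2$. No constraint is imposed on the field $H$ below. What matters later is that $\Phi$ is built from $f$ and $H$ in a translation invariant way.

\begin{proposition}\label{prop:one}
Let $\beta\in(0,m)$ with $\beta\beta'\leq d-1$. Given $f\in\Cc(\R^d)$ and $H\in\Cc(\R^d;\R^d)$, put
\[
\phi\coloneqq\frac1{sc}(-\Delta)^{-1}\Div H,\qquad\Phi\coloneqq\frac{(\beta'^2-\mu)f+\mu\phi}{\beta'S}.
\]
Then
\[
\int_{\R^d}\Big(\frac\mu{\mu+b^2}|\nabla f|^2+\frac{|H|^2}S-2f\,\xi\cdot H+2\Phi\,(\Div H-s\,\xi\cdot H)\Big)\frac{\d x}{|x|^a}\geq0.
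\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Separation of variables.} Write $x=r\omega$ with $r=\e^t$ and $|\omega|=1$, so that $|x|^{-a}\,\d x=r^{2b+2}\,\d t\,\d\omega$. Since $b>0$ and $\phi$ is smooth with $\phi=O(r^{1-d})$ at infinity, the functions $r^bf$, $r^b\phi$ and $r^{b+1}H$ decay exponentially as $|t|\to\infty$, and so do their derivatives in $(t,\omega)$. We take their Fourier transforms in $t$, turning $\partial_t$ into $z\coloneqq\mathrm i\tau$. Then we expand in an orthonormal basis of spherical harmonics $Y$ with $-\Delta_\omega Y=\nu Y$. Here either $\nu=0$ or $\nu\geq d-1=\mu$.

The field $H$ splits orthogonally into components along the fields $Y\omega$ and $\nu^{-1/2}\nabla_\omega Y$, and a tangential field that is divergence-free on each sphere. The last part contributes only to $|H|^2$ and can be dropped.

Fix $\tau$ and $Y$. From now on $f,\phi,\Phi\in\C$ denote the corresponding coefficients, and $H_1,H_2\in\C$ those of the two components of $H$, with $H_2=0$ if $\nu=0$. Then $\nabla f$ corresponds to $((z-b)f,\sqrt\nu f)$, the function $\xi\cdot H$ to $H_1$, and $\Div H$ to $(z+b')H_1-\sqrt\nu H_2$. The operator $-\Delta$ becomes multiplication by
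\[
D\coloneqq\nu+(b-z)(b'+z)=\nu+\tau^2+bb'-az.
\]
Put $V\coloneqq(z+\beta')H_1-\sqrt\nu H_2$. The definition of $\phi$ reads
\begin{equation}\label{eq:phi}
scD\phi=V+sH_1.
\end{equation}
By Plancherel's theorem it suffices to prove that
\[
\cQ\coloneqq\frac{\mu(\nu+\tau^2+b^2)}{\mu+b^2}|f|^2+\frac{|H_1|^2+|H_2|^2}S-2\re(\overline fH_1)+2\re(\overline\Phi V)\geq0.
\]

\textbf{Step 2: The case $\nu=0$.} Now $V=(z+\beta')H_1$, and \eqref{eq:phi} gives $H_1=sc(b-z)\phi$. Dropping $|H_1|^2/S$ and using $c\leq\mu/(\mu+b^2)$, we find
\[
\cQ\geq c(b^2+\tau^2)|f|^2+\frac{2\mu(b\beta'+\tau^2)}{sc\beta'S(b^2+\tau^2)}|H_1|^2+2\re\Big(\frac{(\beta'^2-\mu)z-2\mu\beta'}{\beta'S}\,\overline fH_1\Big).
\]
As $|\beta'^2-\mu|\leq S$, this Hermitian form is non-negative provided that
\[
\frac{2\mu(b\beta'+\tau^2)}{s\beta'S}\geq\frac{4\mu^2}{S^2}+\frac{\tau^2}{\beta'^2}.
\]
For the constant terms this is the inequality $bS\geq2s\mu$ from Lemma~\ref{lem:parameters}. For the coefficients of $\tau^2$ it is $sS\leq2\mu\beta'$, which follows from $s\leq\beta'$ and $s\beta'\leq\beta\beta'\leq\mu$.

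\textbf{Step 3: The case $\nu\geq\mu$.} Let $P\coloneqq\nu+\tau^2-\mu\geq0$ and
\[
g\coloneqq\phi-f,\qquad R_1\coloneqq H_1-(\mu+\beta'z)f,\qquad R_2\coloneqq H_2-\beta'\sqrt\nu f.
\]
Then $\Phi=\frac{\beta'}Sf+\frac\mu{\beta'S}g$. Expanding $|R|^2\coloneqq|R_1|^2+|R_2|^2$ shows that
\begin{equation}\label{eq:Q}
\cQ=\frac{|R|^2}S+EP|f|^2+\frac{2\mu}{\beta'S}\re(\overline gV),
\end{equation}
where, because of $b\leq\beta'$ and $b\beta'\leq\frac b\beta\mu$,
\begin{equation}\label{eq:E}
E\coloneqq\frac\mu{\mu+b^2}-\frac{\beta'^2}S=\frac{\mu^2-b^2\beta'^2}{S(\mu+b^2)}\geq\frac{\mu-b\beta'}S\geq\frac{s\mu}{\beta S}.
\end{equation}
Put $\sigma\coloneqq ca+\beta'$ and note that $cD=\mu+cP-caz$. The definition of $V$ and \eqref{eq:phi} become
\begin{align*}
V&=(z+\beta')R_1-\sqrt\nu R_2+(Sz-\beta'P)f,\\
V/s&=cDg+(cP-\sigma z)f-R_1.
\end{align*}
We eliminate $zf$ and obtain
\begin{equation}\label{eq:V}
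(S/s+\sigma)V=ScDg+\rho Pf+U,
\end{equation}
with $\rho\coloneqq cS-\sigma\beta'$ and $U\coloneqq(\sigma z+\sigma\beta'-S)R_1-\sigma\sqrt\nu R_2$. By the Cauchy--Schwarz inequality,
\[
|U|^2\leq\big((\sigma\beta'-S)^2+\sigma^2(\mu+P)\big)|R|^2=\big(S(c^2a^2+\mu)+\sigma^2P\big)|R|^2.
\]
Moreover, \eqref{eq:relations} and $c(\mu+bb')=\mu$ yield $\rho=\mu-\beta'^2-cs(b+\beta')$. Since $s(b+\beta')\leq\beta\beta'\leq\mu$, we have $-\beta'^2\leq\rho\leq\mu$ and so $\rho^2\leq\mu^2+\beta'^4$.

Now insert \eqref{eq:V} into \eqref{eq:Q}. With
\[
\theta\coloneqq\frac\mu{\beta'S(S/s+\sigma)}\leq\frac{\mu s}{\beta'S^2}\leq\frac\mu{4S^2}
\]
we get
\[
\cQ=\frac{|R|^2}S+EP|f|^2+2\theta\Big(S(\mu+cP)|g|^2+\rho P\re(\overline gf)+\re(\overline gU)\Big).
\]
Absorbing the two mixed terms by Young's inequality leaves $\cQ\geq\theta(C_0+C_1P)|g|^2$, where
\[
C_0\coloneqq2S\mu-\theta S^2(c^2a^2+\mu),\qquad C_1\coloneqq2cS-\frac{\theta\rho^2}E-\theta S\sigma^2.
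\]
We conclude with Lemma~\ref{lem:parameters}. First, $C_0\geq\mu\big(2S-\frac14(a^2+\mu)\big)\geq0$. Second, we have $2c\geq1$, $\theta/E\leq1/S$ by \eqref{eq:E}, and $\sigma^2/4\leq\frac{81}{64}\beta'^2\leq2\beta'^2$. Hence
\[
SC_1\geq S^2-(\mu^2+\beta'^4)-2\mu\beta'^2=0.\qedhere
\]
\end{proof}

\section{The averaging argument}\label{sec:avg}

Fix $\beta\in(0,m)$, now without further restriction, and a non-zero $\psi\in\Cc(\R^d)$ with $0\leq\psi\leq1$. Define
\[
h(x)\coloneqq\int_{\R^d}\frac{\psi(y)}{|x-y|^a}\,\d y,\qquad w\coloneqq h^\gamma.
\]
These functions are smooth, positive and bounded. We write $\|\cdot\|_w$ for the norm of $\L^2(w\,\d x)$. Measuring ellipticity by the angle between a gradient and a divergence-free field is in the spirit of \cite{IS}.

\begin{proposition}\label{prop:angle}
Let $u\in(\dot\W^{1,2})^N$ and let $G\in(\L^2)^{dN}$ satisfy $\Div G=0$. Then
\begin{equation}\label{eq:angle}
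\re\int_{\R^d}\nabla u\cdot\overline G\,w\,\d x\leq\sqrt{1-K(\beta)^2}\,\|\nabla u\|_w\|G\|_w.
\end{equation}
In particular, $K(\beta)\|\nabla u\|_w\leq\|\nabla u-G\|_w$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eq:angle} by expanding $\|\nabla u-G\|_w^2$. To prove \eqref{eq:angle}, we can treat real and imaginary parts of all components separately. Since $w$ is bounded, density then allows us to assume $u\in\Cc(\R^d)$ and $G\in\Cc(\R^d;\R^d)$, both real.

\textbf{Step 1: Change of unknowns.} Let $\eta\coloneqq-\nabla h/(ah)$ and $\tilde h\coloneqq\psi*|\cdot|^{-a-2}$. The latter is finite as $a+2<d$. We have
\begin{equation}\label{eq:eta}
h\eta=\psi*(|\cdot|^{-a}\xi),\qquad\Div(h\eta)=2b\tilde h,\qquad h|\eta|^2\leq\tilde h,
\end{equation}
the last by the Cauchy--Schwarz inequality. Put $\chi\coloneqq h^{-s/a}$, so that $w=h\chi^2$ and $\nabla\chi=s\chi\eta$. For $f\coloneqq\chi u$ and $H\coloneqq\chi G$ we get
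\begin{equation}\label{eq:twisted}
\chi\nabla u=\nabla f-sf\eta,\qquad\Div H=s\,\eta\cdot H.
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\L^2(h\,\d x)$ and abbreviate
\[
X\coloneqq\|\nabla f\|^2,\qquad Y\coloneqq\int_{\R^d}f^2\tilde h\,\d x,\qquad Z\coloneqq\|f\eta\|^2,\qquad B\coloneqq\langle f\eta,H\rangle.
\]
Then $Z\leq Y$. Integration by parts with \eqref{eq:eta} and \eqref{eq:twisted} gives
\[
\langle\nabla f,f\eta\rangle=-bY,\qquad\langle\nabla f,H\rangle=(a-s)B=(\beta'-b)B.
\]
Consequently, $\|G\|_w=\|H\|$ and
\begin{equation}\label{eq:energy}
\|\nabla u\|_w^2=X+2sbY+s^2Z,\qquad\int_{\R^d}\nabla u\cdot G\,w\,\d x=\alpha B.
\end{equation}
In view of \eqref{eq:cos}, it suffices to show
\begin{equation}\label{eq:goal}
2B-\frac{\|H\|^2}S\leq\frac\mu{\mu+\beta^2}(X+2sbY+s^2Z).
\end{equation}
Indeed, \eqref{eq:angle} then follows on replacing $u$ by $tu$ and optimizing in $t>0$.

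\textbf{Step 2: Two estimates.} Expanding $\|H-\beta'\nabla f-(\mu+b\beta')f\eta\|^2\geq0$ yields
\begin{equation}\label{eq:local}
2B-\frac{\|H\|^2}S\leq\frac{\beta'^2}SX-\frac{2b\beta'(\mu+b\beta')}SY+\frac{(\mu+b\beta')^2}SZ.
\end{equation}
If $\beta\beta'\leq d-1$, we also apply Proposition~\ref{prop:one} to $f(\cdot+y)$ and $H(\cdot+y)$ and integrate against $\psi(y)\,\d y$. After translating back, $\Phi$ does not depend on $y$. By \eqref{eq:eta} and \eqref{eq:twisted}, the term containing it therefore becomes
\[
2\int_{\R^d}\Phi\,(\Div H-s\,\eta\cdot H)\,h\,\d x=0.
\]
What remains is
\begin{equation}\label{eq:nonlocal}
2B-\frac{\|H\|^2}S\leq\frac\mu{\mu+b^2}X.
\end{equation}

\textbf{Step 3: Combination.} Since $\beta\beta'\leq\mu$ and $b<\beta$, we have
\[
\frac{\beta'^2}S\leq\frac\mu{\mu+\beta^2}\leq\frac\mu{\mu+b^2}.
\]
Take the convex combination of \eqref{eq:local} and \eqref{eq:nonlocal} in which $X$ has the same coefficient as in \eqref{eq:goal}. If $\beta\beta'>d-1$, then $\mu=\beta\beta'$, the first inequality above is an equality, and we use \eqref{eq:local} alone.

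The right-hand side of \eqref{eq:goal} minus that of the combination has the form $c_1Y+c_2Z$ with $c_1\geq0$. At the triple $(X,Y,Z)=(\mu+b^2,1,1)$, the right-hand sides of \eqref{eq:goal}, \eqref{eq:local} and \eqref{eq:nonlocal} all equal $\mu$. Hence $c_2=-c_1$, and the difference is $c_1(Y-Z)\geq0$.
\end{proof}

The exponent $\gamma$ was chosen to make the following embedding true.

\begin{lemma}\label{lem:Hardy}
For $u\in(\dot\W^{1,2})^N$ we have $\int_{\R^d}|u|^2\psi\,\d x\les\|\nabla u\|_w^2$, with a constant independent of $\psi$.
\end{lemma}

\begin{proof}
Again we may assume that $u\in\Cc(\R^d)$ is real. Let $W\coloneqq(-\Delta)^{-1}\psi>0$. Following Hedberg \cite{Hedberg}, we split the integral defining $W(x)$ at $|x-y|=R$ and use $\psi\leq1$ to get $W(x)\les R^2+R^{2-d+a}h(x)$. The choice $R^{d-a}=h(x)$ gives $W\les h^{2/(d-a)}=w$.

Let $v\coloneqq w^{1/2}u=h^{1/2}f$. Expanding $\int|\nabla v-v\nabla W/W|^2\,\d x\geq0$ gives $\int v^2\psi/W\,\d x\leq\int|\nabla v|^2\,\d x$. In the notation of the previous proof,
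\[
\int_{\R^d}u^2\psi\,\d x\les\int_{\R^d}|\nabla v|^2\,\d x=\Big\|\nabla f-\frac a2f\eta\Big\|^2\les X+Z\les\|\nabla u\|_w^2,
\]
where the last step is due to \eqref{eq:energy}.
\end{proof}

\section{From weights to the semigroup}\label{sec:semigroup}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
We have $2^*<p<d/\beta(k)$. Pick $\beta\in(\beta(k),m)$ with $p<d/\beta$, so that $K(\beta)>k$, and pick $t^*>0$ with $\|\1-t^*A\|_\infty\leq k$. The field $G\coloneqq t^*(A\nabla u-F)$ is divergence-free and satisfies $\nabla u-G=(\1-t^*A)\nabla u+t^*F$. For every $\psi$ as in Section~\ref{sec:avg}, Proposition~\ref{prop:angle} yields
\[
K(\beta)\|\nabla u\|_w\leq k\|\nabla u\|_w+t^*\|F\|_w.
\]
All terms are finite because $w$ is bounded. Thus $\|\nabla u\|_w\les\|F\|_w$.

Define $\varrho$ and $r$ by $1/\varrho=1-2/q$ and $\gamma/r=1-2/p$. Then $1<\varrho<\infty$ because $q>2$, and $r>1$ because $1-2/p<1-2\beta/d=\gamma$. Moreover, $\frac1r-\frac1{\gamma\varrho}=\frac2{\gamma d}=\frac{d-a}d$. The Hardy--Littlewood--Sobolev inequality and $0\leq\psi\leq1$ give
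\[
\|w\|_\varrho=\|h\|_{\gamma\varrho}^\gamma\les\|\psi\|_r^\gamma\leq\|\psi\|_1^{1-2/p}.
\]
Together with Lemma~\ref{lem:Hardy} and H\"older's inequality, this proves
\[
\int_{\R^d}|u|^2\psi\,\d x\les\|F\|_w^2\les\|\psi\|_1^{1-2/p}\|F\|_q^2.
\]
By Fatou's lemma the same holds when $\psi$ is the indicator function of a level set $\{|u|>\tau\}$, $\tau>0$, which has finite measure. So the linear map $F\mapsto u$ is of weak type $(q,p)$. As $p$ ranges over an open interval and $q<p$, the Marcinkiewicz interpolation theorem gives the claim.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $\d(A)\leq k$. We claim that if $r$ is admissible, then so is every $p\in(2^*,d/\beta(k))$ with $1/p\geq1/r-2/d$. Starting from $r=2$, we then reach each $p$ in this interval after finitely many steps, and Lemma~\ref{lem:Auscher} gives $p_+(L)\geq d/\beta(k)$.

Let $\|f\|_2=1$ and $u\coloneqq\e^{-tL}f$. Let $F$ be the gradient part in the Helmholtz decomposition of $A\nabla u$. Then $\Div F=\Div(A\nabla u)=-Lu$ and $\|F\|_2\les t^{-1/2}$. We write $Lu=\e^{-tL/2}L\e^{-tL/2}f$ and use the Calder\'on--Zygmund inequality to obtain
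\[
\|\nabla F\|_r\les\|Lu\|_r\les t^{-1+\frac d{2r}-\frac d4}.
\]
The exponent $q$ with $1/q=1/p+1/d$ satisfies $2<q<d$ and $1/q\geq1/r-1/d$. Theorem~\ref{thm:elliptic} and the Gagliardo--Nirenberg inequality therefore yield
\[
\|u\|_p\les\|F\|_q\les t^{-\frac12+\frac d{2q}-\frac d4}=t^{\frac d{2p}-\frac d4}.\qedhere
\]
\end{proof}

\section{Optimality}\label{sec:opt}

For $\ell=1$, the solution in the next proof is De Giorgi's map $x/|x|^{1+\beta}$, see \cite{DG,Koshelev}. The cut-off argument follows \cite{AT,BE}.

\begin{proposition}\label{prop:example}
Let $\ell\geq1$, $\nu\coloneqq\ell(\ell+d-2)$, $\beta\in(0,m)$ and $k\coloneqq K_\nu(\beta)$. There is a real symmetric $A$ with $\|\1-A\|_\infty=k$ and $p_+(L)\leq d/\beta$. For $\ell=1$ it has $N=d$.
\end{proposition}

\begin{proof}
Let the components of $Y\colon\mathbb S^{d-1}\to\R^N$ form a real orthonormal basis of the spherical harmonics of degree $\ell$. Then $|Y|$ is constant, and we rescale so that $|Y|=1$. From $\Delta_\omega|Y|^2=0$ we get $|\nabla_\omega Y|^2=\nu$. Put $u\coloneqq r^{-\beta}Y(\omega)$ and consider
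\[
\nabla u=r^{-\beta-1}(-\beta\,Y\otimes\omega+\nabla_\omega Y),\qquad G_0\coloneqq r^{-\beta-1}(\nu\,Y\otimes\omega+\beta'\nabla_\omega Y).
\]
Both fields are locally square integrable since $\beta<m$. We have $\Div G_0=r^{-\beta-2}\beta'(\nu Y+\Delta_\omega Y)=0$ away from the origin. This extends across the origin because $\beta+1<d-1$.

By \eqref{eq:cos}, the cosine of the angle between $\nabla u$ and $G_0$ equals $\kappa$ at every point. The ratio of their lengths is constant, too. Hence there is a constant multiple $G$ of $G_0$ with $|\nabla u-G|=k|\nabla u|$, namely the pointwise orthogonal projection of $\nabla u$ onto the line through $G_0$. Let $O(x)$ be the hyperplane reflection of $\R^{dN}$ that exchanges the distinct vectors $\nabla u(x)$ and $(\nabla u(x)-G(x))/k$. Then $A\coloneqq\1-kO$ is real, symmetric, elliptic and smooth away from the origin. It satisfies $A\nabla u=G$.

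Let $\vartheta\in\Cc(\R^d)$ be equal to $1$ near the origin. Then $v\coloneqq\vartheta u$ lies in the domain of $L$ and $Lv\in(\Cc)^N$. If $p\in\cJ(L)$ and $p>2$, then
\[
v=\e^{-L}v+\int_0^1\e^{-tL}Lv\,\d t
\]
belongs to $\L^p$ by Lemma~\ref{lem:Auscher}. As $|v|=r^{-\beta}$ near the origin, this forces $p<d/\beta$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For (i) we take $\ell=1$ and $\beta=\beta(k)$ in Proposition~\ref{prop:example}. For general $\ell$, write $\delta_\ell(d)=k(1+\varepsilon)$, that is, $\sqrt\nu=mk(1+\varepsilon)$. Formula \eqref{eq:beta} becomes
\[
\frac\beta m=1+\frac{k^2(1+\varepsilon)}\kappa-\frac1\kappa\sqrt{(1+k^2\varepsilon)^2+k^2\kappa^2\varepsilon^2}.
\]
For $\varepsilon=0$ this gives $\beta=m(1-\kappa)$, which proves the equality statement in (ii). For $0\leq\varepsilon<1$ it gives
\begin{equation}\label{eq:detuned}
\frac\beta m\geq1-\kappa-\frac{k^2\kappa\varepsilon^2}2\geq(1-\kappa)(1-\varepsilon^2)>0.
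\end{equation}

To make $\varepsilon$ small for arbitrary $k\geq\delta_1(d)$, we lower the dimension. If $L'$ is a system on $\R^n$ with $3\leq n<d$ and $\|\1-A'\|_\infty=k$, then $L\coloneqq L'-\Delta_{\R^{d-n}}$ has $\d(A)\leq k$. Its semigroup is $\e^{-tL'}\otimes\e^{t\Delta}$. Testing on tensor products shows $p_+(L)\leq p_+(L')$. Thus examples from any dimension $3\leq n\leq d$ bound $\fp(d,k)$ from above.

Define $x\in(0,\frac14)$ by $4x(1+x)=k^2$, and note that $\delta_\ell(j+2)^2=4\frac\ell j(1+\frac\ell j)$. The assumption $k\geq\delta_1(d)$ means $x(d-2)\geq1$. Let $\ell\coloneqq\lfloor x(d-2)\rfloor$ and $j\coloneqq\lfloor\ell/x\rfloor$. Since $\ell\geq1$ and $\ell>x(d-2)/2$, we have
\[
\max\Big\{4,\frac{d-3}2\Big\}\leq j\leq d-2,\qquad x\leq\frac\ell j\leq x\Big(1+\frac1j\Big).
\]
So $\delta_\ell(j+2)=k(1+\varepsilon)$ with $0\leq\varepsilon\leq1/j$. Proposition~\ref{prop:example} and \eqref{eq:detuned} in dimension $n=j+2$ give
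\[
\fp(d,k)\leq\frac2{1-\kappa}\cdot\frac{j(j+2)}{j^2-1}.
\]
The last fraction is at most $\frac85$, and also at most $\frac{j+1}{j-1}\leq\frac{d-1}{d-5}$. Using the first bound for $d\leq12$ and the second for $d>12$, we see that it is at most $\frac{d+4}{d-2}$. This is the upper bound in (ii).
\end{proof}

\begin{remark}\label{rem:points}
One might expect the point singularities of Proposition~\ref{prop:example} in dimension $d$ to be extremal for all $k$. This fails in high dimensions. Take $k^2=6/d$ and let $d\to\infty$. Theorem~\ref{thm:main}~(ii) gives $d/\fp(d,k)\to3/2$. On the other hand, the exponent $\beta$ in \eqref{eq:beta} is concave in $\sqrt\nu$ with its maximum at $\sqrt\nu=mk$. For large $d$ the best degree is therefore $\ell=1$ or $\ell=2$, and for these $\beta\to\sqrt{6\ell}-\ell<1.47$. Thus the singularities along subspaces used above do strictly better. In particular, the formula in (i) does not extend to all $k$ in all dimensions.
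\end{remark}

\begin{thebibliography}{99}

\bibitem{Beurling} A.~Agazzi, K.~Astala, R.~Ba\~nuelos et al., \emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}, arXiv:2609.28311.

\bibitem{Auscher} P.~Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. \textbf{186} (2007), no.~871.

\bibitem{AE} P.~Auscher and M.~Egert, \emph{Boundary value problems and Hardy spaces for elliptic systems with block structure}, arXiv:2012.02448.

\bibitem{AT} P.~Auscher and P.~Tchamitchian, \emph{Square root problem for divergence operators and related topics}, Ast\'erisque \textbf{249} (1998).

\bibitem{BE} T.~B\"ohnlein and M.~Egert, \emph{Explicit improvements for $\L^p$-estimates related to elliptic systems}, arXiv:2302.09039.

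\bibitem{CD} A.~Carbonaro and O.~Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem{CM} A.~Cialdea and V.~Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. \textbf{84} (2005).

\bibitem{DG} E.~De Giorgi, \emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968).

\bibitem{DLP} M.~Dindo\v{s}, J.~Li and J.~Pipher, \emph{The $p$-ellipticity condition for second order elliptic systems and applications to the Lam\'e and homogenization problems}, arXiv:2007.13190.

\bibitem{DP} M.~Dindo\v{s} and J.~Pipher, \emph{Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, Adv. Math. \textbf{341} (2019).

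\bibitem{Egert} M.~Egert, \emph{On $p$-elliptic divergence form operators and holomorphic semigroups}, arXiv:1812.09154.

\bibitem{EHRT} A.~F.~M.~ter Elst, R.~Haller-Dintelmann, J.~Rehberg and P.~Tolksdorf, \emph{On the $\L^p$-theory for second-order elliptic operators in divergence form with complex coefficients}, arXiv:1903.06692.

\bibitem{GN} M.~Giaquinta and J.~Ne\v{c}as, \emph{On the regularity of weak solutions to nonlinear elliptic systems of partial differential equations}, J. Reine Angew. Math. \textbf{316} (1980).

\bibitem{Hedberg} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972).

\bibitem{HMM} S.~Hofmann, S.~Mayboroda and A.~McIntosh, \emph{Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces}, arXiv:1002.0792.

\bibitem{IS} T.~Iwaniec and C.~Sbordone, \emph{Quasiharmonic fields}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001).

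\bibitem{Kalita} E.~A.~Kalita, \emph{Solubility of non-linear elliptic systems in spaces that are weaker than the natural energy space}, Izv. Math. \textbf{61} (1997).

\bibitem{Koshelev} A.~Koshelev, \emph{Regularity problem for quasilinear elliptic and parabolic systems}, Lecture Notes in Math. 1614, Springer, 1995.

\bibitem{Meyers} N.~G.~Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963).

\end{thebibliography}

\end{document}
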